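\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Exm}[Theo]{Example}
\def\mn{\medskip\noindent}
\def\F{\mathcal{F}}

\begin{document}
\title{Genetic draft under arbitrary recombination:\\ a polylogarithmic bound on the effective population size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maynard Smith and Haigh, and later Gillespie, suggested that beneficial mutations could make neutral diversity nearly independent of the population size $N$. We prove a form of this hypothesis for the multilocus Wright--Fisher model with fixed mutation rates and selection coefficients. The number of sites, the recombination map and the initial state are arbitrary, as is the selection acting on the rest of the genome. We show that, at a typical site, two individuals have a common ancestor within $C\log\log N$ generations with probability at least $(\log N)^{-C}$. The same holds at neutral loci that are not linked to any selected site. If the neutral locus is occasionally inherited from an independent donor, even with a probability as small as a power of $1/\log N$, then the expected time to the common ancestor of the whole population is at most $(\log N)^C$. A lower bound shows that this is optimal apart from the value of $C$. The proofs do not require a description of the selective sweeps or of the way they interfere.
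\end{abstract}

\section{Introduction}

This paper asks how much neutral diversity a large population can hold if it keeps receiving beneficial mutations. We begin from the Wright--Fisher model, in which each generation consists of $N$ haploid genomes whose parents are drawn at random from the generation before. Without selection, two ancestral lines merge with probability $1/N$ in each generation, and the genealogy of a sample is approximated by the coalescent of Kingman (1982), with time measured in units of $N$ generations. The expected number of neutral differences between two genomes is then proportional to $N$.

Diversity varies far less among species than population size does, a fact known as the paradox of Lewontin (1974). Maynard Smith and Haigh (1974) proposed hitchhiking as an explanation: as a favored allele spreads, it removes variation at the sites linked to it. Gillespie (2000) called the resulting randomness genetic draft, and argued that in large populations it replaces ordinary drift and leaves diversity insensitive to $N$.

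Durrett and Schweinsberg (2005) gave a rigorous theory for the case in which the whole population receives beneficial mutations at a rate of order $1/N$. Selective sweeps then occur one at a time, and the genealogy converges to a coalescent with multiple collisions. Coalescence still takes a time of order $N$ in their setting, and they set aside the faster rates that Gillespie's argument calls for. If the mutation rate per individual is held fixed, then each generation produces a number of beneficial mutations of order $N$. The sweeps overlap and compete, and recombination keeps joining them into new genotypes.

Most of what has been proved about many competing mutations concerns asexual populations. Yu, Etheridge, and Cuthbertson (2010) and Kelly (2013) bounded the rate of adaptation when the parameters are fixed, and Hermann et al.\ (2024) found a scaling limit for the regime in which sweeps begin to overlap. Schweinsberg (2017) proved convergence of the genealogy to the Bolthausen--Sznitman coalescent, for selection coefficients and mutation rates that tend to zero in a suitable way. Berestycki, Berestycki, and Schweinsberg (2013) had obtained the same limit for branching Brownian motion with absorption. These results on genealogies rest on a detailed description of the fittest individuals. Rigorous work that combines strong selection with recombination has concentrated on a few selected loci; see, for example, Cuthbertson, Etheridge, and Yu (2012) and Coron and Le Jan (2024).

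For many recombining loci there is a substantial nonrigorous theory. Robertson (1961) and Santiago and Caballero (1998) calculated how heritable variation in fitness lowers the effective population size. Neher and Shraiman (2011) studied draft when sex is facultative, and Weissman and Barton (2012) studied interference along a chromosome. Neher, Kessinger, and Shraiman (2013) and Weissman and Hallatschek (2014) approximated a chromosome by a string of independent asexual blocks. For mutations of fixed rate and fixed advantage $s$, the last of these papers predicts coalescence times of order $s^{-1}\log\log N$. We know of no earlier proof, in that setting, that lineages merge more than a constant factor faster than they do under neutrality.

We will show that lineages merge within $O(s^{-1}\log\log N)$ generations with a probability that is at least a negative power of $\log N$. The neutral value of this probability is $N^{-1+o(1)}$. The result holds for every recombination map, including free recombination, and its constants do not depend on the number of sites or on the state of the population. It applies to the ordinary model with two parents, and it bounds the effective size that governs inbreeding and allele frequency change over short periods.

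To bound diversity we need to follow lineages for longer. For this we assume that, with some probability $r>0$, the neutral locus comes from an ancestor chosen independently of those that supply the selected sites. This is the rule that Durrett and Schweinsberg (2005) used for one selected site. We then prove that the effective population size is at most $r^{-2}(\log N)^C$, even for a locus on a chromosome that carries no selected sites. More generally, it is $N^{o(1)}$ whenever $r$ and the beneficial mutation rate per individual are $N^{-o(1)}$, and the condition on the mutation rate cannot be weakened.

These results have two limitations. We do not prove the bound on diversity when $r=0$ and the environment is constant. Also, the exponent $C$ is of order $1/s$, as it must be for unlinked loci, so the bounds are informative only for very large $N$. They establish that draft has the proposed effect in the model. They do not decide whether it accounts for the data, which Coop (2016) and Buffalo (2021) have questioned.

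Section 2 defines the model, states the main theorem, and gives examples. In section 3 we deduce the bounds on neutral diversity, and in section 4 we show that their form is optimal. Section 5 contains the proof of the main theorem.

\section{Rapid coalescence in an adapting population}

We describe the population in subsection 2.1. The main theorem, and some of the models that it covers, appear in subsection 2.2.

\subsection{A model with many selected sites}

There are $L$ sites, where $L$ is any positive integer. A genome is a vector $g\in\{0,1,2,\dots\}^L$ that records the number of mutations at each site, and $e_z$ denotes the $z$th unit vector. Each generation consists of $N\geq 2$ individuals, labeled $1,\dots,N$. The genomes in generation $0$ are arbitrary. In generation $t$, an individual with genome $g$ has fitness $w_t(g)>0$, where $w_t$ is a deterministic function. The \emph{share} of a set of individuals from one generation is their total fitness divided by the total fitness of that generation.

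Fix an integer $m\geq2$, the number of parents. The case of most interest is $m=2$. Given the past, the individuals of generation $t\geq 1$ are formed independently, using three independent ingredients.
\begin{enumerate}
\item The individual has $m$ \emph{slots}. Each slot independently chooses a parent from generation $t-1$ with probability proportional to fitness.
\item A random map $\chi:\{1,\dots,L\}\to\{1,\dots,m\}$ is drawn from a fixed distribution, and site $z$ is copied from the parent in slot $\chi(z)$.
\item Independently for each $z$, a Poisson number of new mutations with mean $u_z$ is added at site $z$.
\end{enumerate}
We place no restriction on the distribution of $\chi$. By following the copying of site $z$ backwards, we obtain the \emph{$z$-ancestor} of an individual in each earlier generation.

Our one assumption is that some mutations are beneficial. We suppose that there are numbers $s,U\in(0,1]$ and a probability vector $(\nu_1,\dots,\nu_L)$ such that, whenever $\nu_z>0$, there is an $s_z\geq s$ with
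\begin{equation}\label{hyp}
u_z\geq U\nu_z\qquad\mbox{and}\qquad w_t(g+e_z)=e^{s_z}w_t(g)\quad\mbox{for all }g\mbox{ and }t.
\end{equation}
Thus mutations with advantage at least $s$ arise at rate at least $U$ per individual, and $\nu$ describes where they fall. Nothing is assumed about the sites with $\nu_z=0$.

\subsection{The main theorem and examples}

Throughout the paper we write
\begin{equation}\label{Tdef}
\ell=\log N+2,\qquad T=\bigg\lceil\frac1s\log\bigg(\frac{400\,\ell^2}{Us^2}\bigg)\bigg\rceil .
\end{equation}

\begin{Theo}\label{main}
Assume (\ref{hyp}), and let $t>T$. Fix two distinct individuals in generation $t$, and let $Z$ be a site with distribution $\nu$, independent of the population. The probability that the two individuals have the same $Z$-ancestor in generation $t-T$ is at least $(6m)^{-3T}$.
\end{Theo}

No limit is taken here, so all of the parameters may depend on $N$. If $s$, $U$ and $m$ are fixed, then $T\sim(2/s)\log\log N$, and the probability is at least $(\log N)^{-C/s}$ for large $N$, with $C$ depending only on $m$.

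We will use the theorem in an equivalent form. Let $\gamma_{i,z}$ be the share of the individuals in generation $T$ whose $z$-ancestor in generation $1$ is $i$, and put
\begin{equation}\label{qdef}
\Gamma(z)=\sum_{i=1}^N\gamma_{i,z}^2,\qquad q=\sum_z\nu_zE[\Gamma(z)].
\end{equation}
Two individuals in generation $T+1$ copy site $z$ from parents chosen independently according to fitness, so $q$ is the probability in the theorem when $t=T+1$. Since the initial state and the functions $w_t$ are arbitrary, the Markov property shows that the theorem is equivalent to the inequality $q\geq(6m)^{-3T}$.

\begin{Exm}\label{linear}
Let $m=2$, space the sites evenly along $[0,R]$, and let $\chi$ switch between the two parents at the points of a rate one Poisson process. Take $u_z=U/L$ and $w_t(g)=\exp(s\sum_zg_z)$. Because our bounds do not involve $L$, the grid may be so fine that no site is likely to mutate twice. This is the model of Weissman and Hallatschek (2014). It is also the analogue, at a fixed mutation rate, of Example 2.4 of Durrett and Schweinsberg (2005). Taking $\nu$ uniform, we find that the expected fraction of the chromosome that two individuals inherit from common ancestors in the last $T$ generations is at least $12^{-3T}$, for every $R$.
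\end{Exm}

\begin{Exm}
The same bound holds if the values $\chi(z)$ are independent, so that there is no linkage at all. It also holds for any number of chromosomes, for any pattern of hotspots or crossover interference, and for facultative sex, in which $\chi$ is constant with some probability.
\end{Exm}

\begin{Exm}
A distribution of fitness effects is obtained by giving different sites different effects. We choose $s$ so that mutations with advantage at least $s$ have positive total rate, and put $\nu$ on the corresponding sites. The remaining sites may carry deleterious mutations at any rate, may interact with one another, and may be under selection that varies in time. None of this changes the bound.
\end{Exm}

The idea of the proof is as follows. Suppose that $q$ is small. Then one extra mutation in a typical ancestor barely disturbs the rest of the population during the next $T$ generations. It follows that the mutations from generation $1$ carried by a parent in generation $T$ behave like a Poisson family with mean at least $Ue^{sT}$, and that their effects on its relative fitness are not cancelled by anything else. Its log fitness must therefore be spread over a range of order at least $s(Ue^{sT})^{1/2}\geq20\ell$. However, in a population of size $N$, most parents have shares between $e^{-2}/N$ and $1$, a logarithmic range of only $\ell$.

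\section{Diversity at a neutral locus}

We now add a neutral locus. Along with $\chi$, each individual receives a label $\omega\in\{0,1,\dots,m\}$. The pairs $(\chi,\omega)$ are independent and identically distributed. If $\omega\geq1$, the neutral allele is copied from the parent in slot $\omega$. If $\omega=0$, it is copied from a \emph{donor}, which is an additional member of the previous generation, chosen independently with probability proportional to fitness. We consider the conditions
\begin{align}
P(\omega=\chi(z)\,|\,\chi)&\geq\rho\quad\mbox{for all $z$ with }\nu_z>0,\label{rho}\\
P(\omega=0\,|\,\chi)&\geq r,\label{donor}
\end{align}
where $\rho,r>0$.

Condition (\ref{rho}) is mild. With two parents and no donors, a locus on a separate chromosome satisfies it with $\rho=1/2$. In Example \ref{linear} it holds for a locus at a positive map distance from the selected sites, with $\rho$ depending only on that distance. Condition (\ref{donor}) describes horizontal transfer, or gene conversion if, as in the coalescent of Wiuf and Hein (2000), each recombination event involves a new partner. When the selected sites form one nonrecombining block, the donor is simply the second parent, and $r$ is the recombination probability.

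Sample $n$ individuals from generation $t$. Let $\tau_n$ be the number of generations back to their most recent common ancestor at the neutral locus, with $\tau_n=t$ if there is none. Suppose the locus starts without variation and mutates at rate $\mu$ per generation. Then the expected number of pairwise differences is $2\mu E[\tau_2]$, and the expected number of segregating sites is at most $n\mu E[\tau_n]$. We therefore define the effective population size to be
$$N_e=\sup_tE[\tau_2],$$
which equals $N$ in the absence of selection.

\begin{Theo}\label{div}
Assume (\ref{hyp}) and (\ref{rho}), and let $A=(6m/\rho)^{3T}$.
\begin{enumerate}
\item For all $t>T$, we have $P(\tau_2\leq T)\geq1/A$.
\item If (\ref{donor}) also holds, then $P(\tau_n>jT)\leq(n-1)(1-r^2/A)^j$ for all $t$, $n$ and $j$. Consequently,
$$N_e\leq\frac{TA}{r^2}\qquad\mbox{and}\qquad\sup_tE[\tau_N]\leq\frac{\ell\,TA}{r^2}.$$
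\end{enumerate}
\end{Theo}

For fixed $s$, $m$ and $\rho$ and for large $N$, part 2 gives
\begin{equation}\label{upper}
N_e\leq\sup_tE[\tau_N]\leq\frac1{r^2}\bigg(\frac{\log N}{U}\bigg)^{C/s},
\end{equation}
where $C$ depends only on $m$ and $\rho$. If $U$ and $r$ are at least a power of $1/\log N$, then the expected numbers of pairwise differences and of segregating sites in a sample of fixed size are at most $\mu$ times a power of $\log N$.

A locus embedded in a chromosome densely covered with selected sites need not satisfy (\ref{rho}) with a fixed $\rho$. The next theorem treats such loci at typical positions.

\begin{Theo}\label{linked}
Assume (\ref{hyp}), and let $0<r\leq1/2$ and $0<\epsilon\leq1$. Place the neutral locus at an independent random site $Z$ with distribution $\nu$. That is, given $Z$ and $\chi$, let $\omega=0$ with probability $r$ and $\omega=\chi(Z)$ otherwise. Define $T'$ by (\ref{Tdef}) with $\epsilon U$ in place of $U$. Then for all $t$ and all $j\geq 1$,
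$$P(\tau_N>jT')\leq\epsilon+\frac1N+\frac{2\ell\,(12m)^{3T'}}{j\epsilon r^2}.$$
In particular, suppose $s$, $U$ and $m$ are fixed and $r$ is at least a power of $1/\log N$. Then there is a constant $C$ such that $P(\tau_N>(\log N)^C)\to0$ as $N\to\infty$, uniformly in $t$.
\end{Theo}

In the proofs, $\mathcal S$ is the $\sigma$-field generated by the genomes, the choices of the slots, and the maps $\chi$. The labels and donors have no influence on these. Given $\mathcal S$, therefore, the labels and donors of different individuals are independent, each label has its conditional law given the individual's $\chi$, and each donor is still chosen according to fitness.

Suppose $jT<t$. Divide the generations $t-jT,\dots,t-1$ into $j$ blocks of length $T$, numbered forward in time, and let $\Gamma_k(z)$ be the quantity in (\ref{qdef}) computed for the $k$th block.

\begin{Lemma}\label{window}
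Assume (\ref{donor}), and let $z$ be a site with $P(\omega=\chi(z)|\chi)\geq\rho$. Given $\mathcal S$ and the paths of two neutral lineages back to the generation that follows block $k$, the probability that the lineages coincide in the first generation of block $k$ is at least $r^2\rho^{2T}\Gamma_k(z)$.
\end{Lemma}

\begin{proof}
We may assume that the lineages are distinct in the generation that follows the block. With probability at least $r^2$ both move to donors. These donors are independent and chosen according to fitness, so with probability $\Gamma_k(z)$ they have the same $z$-ancestor in the first generation of the block. The neutral lineages reach this ancestor provided that $\omega=\chi(z)$ for at most $2(T-1)$ specified individuals, whose labels have not yet been used.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
Suppose $\nu_z>0$ and the two sampled individuals have the same $z$-ancestor in generation $t-T$. Given $\mathcal S$, their neutral lineages follow site $z$ to this ancestor with probability at least $\rho^{2T}$. Averaging over $z$ and applying Theorem \ref{main} proves part 1.

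For part 2 we may assume $jT<t$, since $\tau_n\leq t$. The bound in Lemma \ref{window} holds for every $z$ with $\nu_z>0$, and so it can be averaged over $z$. Hence
$$P(\tau_2>jT\,|\,\mathcal S)\leq\prod_{k=1}^j\Big(1-r^2\rho^{2T}\sum_z\nu_z\Gamma_k(z)\Big).$$
By Theorem \ref{main}, the conditional expectation of the $k$th factor, given the population before block $k$, is at most $1-r^2/A$. This proves the tail bound for $n=2$. The general case follows by comparing the first lineage with each of the others. Finally, $E[\tau_n]\leq T\sum_{j\geq0}P(\tau_n>jT)$. The sum is at most $A/r^2$ when $n=2$. When $n=N$ it is at most
$$1+\int_0^\infty\min\{1,Ne^{-xr^2/A}\}\,dx=1+\frac{(\log N+1)A}{r^2}\leq\frac{\ell A}{r^2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{linked}]
Assume $jT'<t$, use blocks of length $T'$, and let $p=r^24^{-T'}$. Call the site $z$ \emph{active} after $k$ blocks if $p\sum_{h\leq k}\Gamma_h(z)<2\log N$. Let $x_k$ be the $\nu$-measure of these sites, which is nonincreasing in $k$. By Lemma \ref{window} with $\rho=1/2$, we have $P(\tau_N>jT'|\mathcal S,Z)\leq N\cdot N^{-2}$ unless $Z$ is active after $j$ blocks. Therefore
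$$P(\tau_N>jT')\leq\frac1N+E[x_j]\leq\frac1N+\epsilon+P(x_j\geq\epsilon).$$
Because $p\Gamma_k(z)\leq1$, we always have
\begin{equation}\label{budget}
\sum_{k=1}^j\sum_z\nu_z\,p\,\Gamma_k(z)1_{\{z\text{ is active after }k-1\text{ blocks}\}}\leq2\log N+1\leq2\ell.
\end{equation}
Condition on the population before block $k$, and suppose $x_{k-1}\geq\epsilon$. Then (\ref{hyp}) holds with $U$ replaced by $\epsilon U$ and $\nu$ replaced by its normalized restriction to the active sites. By Theorem \ref{main}, the $k$th term of (\ref{budget}) has conditional mean at least $\epsilon p(6m)^{-3T'}\geq\epsilon r^2(12m)^{-3T'}$. Taking expectations in (\ref{budget}) gives $j\epsilon r^2(12m)^{-3T'}P(x_j\geq\epsilon)\leq2\ell$, which proves the inequality. For the last statement, take $\epsilon=1/\log N$ and let $j$ be about a sufficiently large power of $\log N$.
\end{proof}

The donors were needed for one reason. Two lineages that have remained separate for a long time need not be a typical pair of parents, and Theorem \ref{main} alone does not prevent them from staying in different parts of the pedigree. We expect that (\ref{donor}) can be dropped in Example \ref{linear}, but we have not proved this. It can be dropped when the environment changes.

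\begin{Exm}
Suppose that (\ref{rho}) holds, that there are no donors, and that every $D>T$ generations the existing mutations lose their effects. We model this by resetting all genomes to zero in generations $0,D,2D,\dots$, leaving the neutral locus untouched. The periods between resets are independent. By part 1 of Theorem \ref{div}, two lineages that enter a period merge during it with probability at least $1/A$. Thus $N_e\leq D(A+1)$.
\end{Exm}

\section{A lower bound}

One might hope to replace the right-hand side of (\ref{upper}) by a multiple of $\log\log N$, or to remove the factor $1/s$ from the exponent. A model with one selected site shows that neither is possible.

\begin{Theo}\label{lower}
Fix $s\in(0,1]$ and $r\in(0,1)$, and let $U=U_N\in[1/N,1]$. Suppose $L=1$, $u_1=U$, $w_t(g)=e^{sg}$, and all genomes in generation $0$ are equal. Let $\chi(1)=1$, and let $\omega$ be $0$ with probability $r$ and $1$ otherwise. Put
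$$X_N=\min\bigg\{N,\bigg(\frac{\log N}{U}\bigg)^{1/s}\bigg\},\qquad t_N=\big\lfloor X_N^{r/4000}\big\rfloor.$$
Then $P(\tau_2\leq t_N)\to0$ as $N\to\infty$, uniformly over sampling times $t$ with $t_N<t\leq N$.
\end{Theo}

If $U$ is fixed, then (\ref{upper}) and Theorem \ref{lower} show that in this model
$$(\log N)^{c/s}\leq N_e\leq(\log N)^{C/s}$$
for large $N$, where $c$ and $C$ are positive and depend only on $r$. They also show that, for $1/N\leq U\leq1$, we have $N_e=N^{o(1)}$ if and only if $U=N^{-o(1)}$.

We first bound the \emph{width} of a generation, by which we mean the difference between its largest and smallest genomes. Let
$$\lambda=\log\bigg(\frac{\log N}{U}\bigg),\qquad k=\bigg\lceil\max\bigg\{\frac{80\log N}{\lambda},\frac2s\bigg\}\bigg\rceil,\qquad a=sk.$$
Since $\lambda\to\infty$, we have $2\leq a\leq(\log N)/24$ for large $N$. In a generation of width at most $3k$, every individual has share at most $e^{3a}/N$. In this section, parents and ancestors refer to the selected site.

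\begin{Lemma}\label{width}
For large $N$, the probability that generations $0,\dots,N$ all have width at most $3k$ is at least $1-2/N$.
\end{Lemma}

\begin{proof}
Let $h=\lceil10(\log N)/a\rceil$, so that $ah\leq11\log N$. Suppose that generation $0$ has width at most $2k$. We will show that, with probability at least $1-2N^{-2}$, the width is at most $3k$ through generation $h$ and at most $2k$ in generation $h$. Applying this at most $N$ times proves the lemma.

Let $\sigma$ be the first generation in which some individual has at least $k$ more mutations than its ancestor in generation $0$. Before $\sigma$ the width is at most $3k$. There are $N^{n+1}$ possible ancestral lines from generation $n$ to generation $0$, and a Poisson variable with mean $x$ is at least $k$ with probability at most $(ex/k)^k$. Summing over the lines gives
$$P(\sigma\leq h)\leq\sum_{n=1}^hN^{n+1}\bigg(\frac{e^{3a}}N\bigg)^n\bigg(\frac{enU}k\bigg)^k\leq hN^{34}\bigg(\frac{ehU}{k}\bigg)^k.$$
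For large $N$ we have $k/(ehU)\geq sk^2/(30U\log N)\geq se^\lambda/\lambda^2\geq e^{\lambda/2}$. The last factor in the display is then at most $N^{-40}$, and so $P(\sigma\leq h)\leq N^{-2}$.

Next fix a genome $x$ that is present in generation $0$. Let $Y_n$ and $Z_n$ be the numbers of individuals in generation $n$ with $g\leq x-k$ and with $g\geq x$ respectively. Let $R_n=Y_n/Z_n$ if $Z_0,\dots,Z_n$ are all positive, and let $R_n=0$ otherwise. Given generation $n$, with $Z_n>0$, each offspring falls in these two classes with probabilities $p_Y$ and $p_Z$ that satisfy $p_Y/p_Z\leq e^{-a}Y_n/Z_n$, because mutations only increase $g$. If $B$ is Binomial$(N-1,p_Z)$, the conditional mean of $Y_{n+1}/(Z_{n+1}+1)$ is $Np_YE[1/(B+1)]\leq p_Y/p_Z$. It follows that
$$E[R_{n+1}]\leq2e^{-a}E[R_n]\leq e^{-a/2}E[R_n],$$
and hence $E[R_h]\leq N^{-4}$. A positive value of $R_h$ is at least $1/N$, and there are at most $N$ choices of $x$. With probability at least $1-N^{-2}$, then, $R_h=0$ for every $x$.

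Suppose that $\sigma>h$ and that generation $h$ has width greater than $2k$. Take a fittest member of generation $h$, and let $x$ be the genome of its ancestor in generation $0$. Then $Z_0,\dots,Z_h$ and $Y_h$ are all positive, so $R_h>0$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\Omega$ be the event that generations $0,\dots,t-1$ have width at most $3k$. Let $\theta=\lfloor(\log N)/(12a)\rfloor$. Since $a\leq\max\{160s(\log N)/\lambda,4\}$, we have $\theta\geq(\log N)/(24a)\geq(\log X_N)/3840$.

For $v\leq b<t$, let $\pi_i^{v,b}$ be the share in generation $b$ of the descendants of individual $i$ of generation $v$. Choose two members of generation $b$ independently according to fitness. If their ancestral lines first meet in generation $b-n$, then these lines involve $2n+1$ individuals and $2n+2$ choices. Thus, when $b-v<\theta$,
\begin{equation}\label{smallfam}
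E\Big[1_\Omega\sum_i(\pi_i^{v,b})^2\Big]\leq\sum_{n=0}^{\theta-1}N^{2n+1}\bigg(\frac{e^{3a}}N\bigg)^{2n+2}\leq\theta N^{-1/2}.
\end{equation}

Condition on the genomes and parents through generation $t-1$. Until they meet, the two neutral lineages move as independent copies of the following chain. It starts at an individual of generation $t-1$ chosen according to fitness. At each step it moves to the parent with probability $1-r$, and otherwise it makes a new choice according to fitness.

Fix $v<t$, and let $b$ be the smallest generation number that is at least $v$ in which the position of the first chain results from a choice according to fitness. Then $b$ is independent of the population, and $P(b-v\geq\theta)\leq(1-r)^\theta$. Given $b$, the position of the first chain in generation $v$ has law $\pi^{v,b}$, so the two chains coincide there with probability at most $\max_i\pi_i^{v,b}$. Using (\ref{smallfam}) and the Cauchy--Schwarz inequality, and summing over $t_N$ values of $v$, we get
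$$P(\tau_2\leq t_N)\leq\frac2N+t_N\big(X_N^{-r/3840}+\theta^{1/2}N^{-1/4}\big).$$
The right-hand side tends to zero because $X_N\to\infty$ and $X_N\leq N$.
\end{proof}

\section{Proof of the main theorem}

It remains to show that $q\geq(6m)^{-3T}$. We will compare the population with a copy in which one mutation has been added. The comparison uses the identity $E[\xi f(\xi)]=E[\xi]E[f(\xi+1)]$ for a Poisson variable $\xi$, which is the basis of the method of Chen (1975). The overall plan resembles arguments for directed polymers, in which the overlap of two paths must be large when an annealed approximation fails; see Carmona and Hu (2002) and Comets, Shiga, and Yoshida (2003). Recombination makes our system nonlinear, and the main task is to control how far the effect of the added mutation spreads.

Write the number of new mutations at site $z$ in individual $i$ of generation $1$ as $\xi_{i,z}+\xi'_{i,z}$, where the terms are independent and Poisson with means $U\nu_z$ and $u_z-U\nu_z$. From now on, sums over sites include only those with $\nu_z>0$. Let $M=\max_i\sum_z\xi_{i,z}$. By Jensen's inequality,
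\begin{equation}\label{EM}
E[M]\leq\log E[e^M]\leq\log N+U(e-1)\leq\ell.
\end{equation}

We keep just one slot in generation $T+1$, the \emph{sampling slot}. Let $J$ be the individual that it chooses, and let $I_z$ be the $z$-ancestor of $J$ in generation $1$. The \emph{pedigree} consists of the sampling slot, the slots of $J$, the slots of the individuals that these choose, and so on, down to the slots of generation $2$. For $1\leq t\leq T$, it contains at most $m^{T-t}$ slots of generation $t+1$. Let $c_z$ be the number of slots in the pedigree that choose an individual whose $z$-ancestor in generation $1$ is $I_z$, where an individual counts as its own ancestor. Since the pedigree contains the line from $J$ to $I_z$, we have
\begin{equation}\label{cT}
c_z\geq T.
\end{equation}

To each slot in generations $2,\dots,T+1$ we attach $N$ independent exponential variables $E_1,\dots,E_N$ with mean one, which we call clocks. The slot chooses the individual $j$ for which $E_j$ divided by the fitness of $j$ is smallest. For each pair $(i,z)$, we define a \emph{perturbed} population by increasing $\xi_{i,z}$ by one. We keep the same parents for generation $1$, and the same clocks, maps $\chi$, and remaining mutations. Quantities that refer to the perturbed population carry a superscript $+$, and their dependence on $(i,z)$ is suppressed.

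Let $\F$ be the $\sigma$-field generated by the mutation variables, the maps $\chi$, and the choices of the slots in the original population. The values of the clocks are not included. Define $\F^+$ in the same way for the perturbed population. A \emph{statistic} $H$ is a function of the variables that generate $\F$, and $H^+$ is the same function evaluated in the perturbed population. The Poisson identity gives
\begin{equation}\label{mecke}
E[\xi_{i,z}H]=U\nu_zE[H^+].
\end{equation}

We begin with a single slot. Formula (\ref{agree}) below is known; see Moulton and Jiang (2018) and Angel and Spinka (2019).

\begin{Lemma}\label{clock}
Let $x,y\in(0,\infty)^N$ agree outside a set $D$, and let $d=\sum_{j\in D}x_j/\sum_jx_j$ and $d^+=\sum_{j\in D}y_j/\sum_jy_j$. Let $V$ minimize $E_j/x_j$, and let $V^+$ minimize $E_j/y_j$. If $\lambda=y_p/x_p\geq1$, then
$$P(V^+=p\,|\,V=p)\geq1-d^+\qquad\mbox{and}\qquad\frac{1-d}\lambda\leq P(V=p\,|\,V^+=p)\leq\frac1\lambda+d^+.$$
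\end{Lemma}

\begin{proof}
Both minima occur at $p$ when $E_j>E_p\max\{x_j/x_p,y_j/y_p\}$ for all $j\neq p$. Integrating over $E_p$ gives
\begin{equation}\label{agree}
P(V=V^+=p)=\Big(\sum_j\max\{x_j/x_p,y_j/y_p\}\Big)^{-1}.
\end{equation}
Let $|x|$ and $|y|$ be the sums of the coordinates, and let $S=\sum_j\max\{x_j,y_j\}$. Since $S-|x|\leq d^+|y|\leq d^+S$, we have $|x|/S\geq1-d^+$. In the same way, $|y|/S\geq1-d$. By (\ref{agree}), the two conditional probabilities are
$$\frac{|x|}{\sum_j\max\{x_j,y_j/\lambda\}}\qquad\mbox{and}\qquad\frac{|y|}{\sum_j\max\{\lambda x_j,y_j\}}.$$
The denominators are at most $S$ and $\lambda S$ respectively, which proves both lower bounds. The terms with $j\notin D$ show that the second denominator is at least $\lambda(1-d^+)|y|$. So the second probability, multiplied by $1-d^+$, is at most $1/\lambda$, and this implies the upper bound.
\end{proof}

Fix $(i,z)$. We define sets $D_t$ of \emph{damaged} individuals. Let $D_1=\{i\}$. For $2\leq t\leq T$, an individual of generation $t$ belongs to $D_t$ if one of its slots chooses a member of $D_{t-1}$ in at least one of the two populations. By induction, an undamaged individual has the same genome and the same ancestors in both populations. Indeed, for each of its slots, both minima are attained among undamaged individuals, whose fitnesses agree. Let $d_t$ and $d_t^+$ be the shares of $D_t$ in the two populations, and put
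$$\Delta=\sum_{t=1}^Tm^{T-t}(d_t+d_t^+).$$

We will apply Lemma \ref{clock} while conditioning on the whole history of one population, including its future. To justify this, fix generation $1$, the mutations and the maps $\chi$, and prescribe the choice of every slot in that population. The prescription determines all of its fitnesses. The event that the slots make these choices is then an intersection of events, each involving the clocks of a single slot. Thus, given $\F$, different slots have independent clocks, and the clocks of each slot are conditioned only on the location of their minimum. If we also condition on the clocks of generations up to $t$, then $D_t$ and the fitnesses in generation $t$ are known in both populations, and Lemma \ref{clock} applies independently to the slots of generation $t+1$, with $D=D_t$. The same is true with $\F^+$ in place of $\F$.

The next lemma says that the damage, averaged over the place where the mutation is added, grows at most by a factor of $2m$ per generation. This holds however strong the selection is.

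\begin{Lemma}\label{damage}
Let $K=(2m)^T\ell/U$. Then $\sum_{i,z}\nu_zE[\Delta]\leq K$.
\end{Lemma}

\begin{proof}
Let $\kappa_t(i)$ be the share in generation $t$ of the individuals descended from $i$ through any chain of slots. No individual of generation $t$ has more than $m^{t-1}$ ancestors in generation $1$, so $\sum_i\kappa_t(i)\leq m^{t-1}$. By (\ref{mecke}) and (\ref{EM}),
\begin{equation}\label{kappa}
\sum_{i,z}\nu_zE[\kappa_t^+(i)]=\frac1UE\Big[\sum_{i,z}\xi_{i,z}\kappa_t(i)\Big]\leq\frac{m^{t-1}E[M]}U\leq\frac{m^{t-1}\ell}U.
\end{equation}

Call a slot \emph{diverted} if it chooses an undamaged individual in the original population and a damaged one in the perturbed population. By Lemma \ref{clock} with $\lambda=1$, the conditional probability given $\F$ that a particular slot of generation $v+1$ is diverted is at most $E[d_v^+|\F]$.

Start from a member of $D_t$, and move to a damaged parent in the original population for as long as there is one. We end either at $i$ or at an individual with a diverted slot. In the original population, an individual of generation $t$ and its ancestors have at most $m^{t-v}$ slots in generation $v+1$. Both this set of slots and the share of the individual are $\F$-measurable. Therefore
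$$E[d_t]\leq E[\kappa_t(i)]+\sum_{v=1}^{t-1}m^{t-v}E[d_v^+].$$
The same argument applies with the two populations interchanged, and gives
$$E[d_t^+]\leq E[\kappa_t^+(i)]+\sum_{v=1}^{t-1}m^{t-v}E[d_v].$$
Let $f_t=m^{1-t}\sum_{i,z}\nu_zE[d_t+d_t^+]$. Adding the last two inequalities and using (\ref{kappa}), we get $f_t\leq2\ell/U+\sum_{v<t}f_v$. It follows that $f_t\leq2^t\ell/U$. As $m\geq2$,
$$\sum_{i,z}\nu_zE[\Delta]=m^{T-1}\sum_{t=1}^Tf_t\leq m^{T-1}2^{T+1}\frac\ell U\leq K.\qedhere$$
\end{proof}

Let $G$ be the event that every slot in the pedigree makes the same choice in both populations. On this event the two pedigrees are identical, so it does not matter which one is used in the definition.

\begin{Lemma}\label{pedigree}
We have $P(G^c|\F)\leq E[\Delta|\F]$. Also, on the event $\{I_z^+=i\}$,
$$\big|P(G|\F^+)-e^{-s_zc_z^+}\big|\leq E[\Delta|\F^+].$$
\end{Lemma}

\begin{proof}
We prove the second statement first. Let $G_t$ be the event that the slots of the perturbed pedigree in generations up to $t$ make the same choices in both populations. Then $G_1$ always occurs, and $G_{T+1}=G$. Consider a slot of this pedigree in generation $t+1$, and let $p$ be its choice in the perturbed population. On $G_t$, the individual $p$ has the same ancestry in both populations. The ratio of its perturbed fitness to its original fitness is therefore $\lambda_p$, where $\lambda_p=e^{s_z}$ if its $z$-ancestor in generation $1$ of the perturbed population is $i$, and $\lambda_p=1$ otherwise.

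Let $\pi_t$ be the product of the numbers $1/\lambda_p$ over these slots, of which there are at most $m^{T-t}$. Note that $\pi_t$ is $\F^+$-measurable. Condition on $\F^+$ and on the clocks up to generation $t$. By Lemma \ref{clock}, on $G_t$ these slots agree independently, each with a probability within $d_t+d_t^+$ of the corresponding $1/\lambda_p$. Hence
$$\big|P(G_{t+1}|\F^+)-\pi_tP(G_t|\F^+)\big|\leq m^{T-t}E[d_t+d_t^+|\F^+].$$
Since $\pi_t\leq1$, iteration gives $|P(G|\F^+)-\pi_1\cdots\pi_T|\leq E[\Delta|\F^+]$. When $I_z^+=i$, the product equals $e^{-s_zc_z^+}$.

For the first statement, define $G_t$ using the original pedigree, and condition on $\F$. On $G_t$ the relevant fitness ratios are again at least one. The first inequality of Lemma \ref{clock} gives $P(G_t\setminus G_{t+1}|\F)\leq m^{T-t}E[d_t^+|\F]$, and we sum over $t$.
\end{proof}

We now add the mutation on an ancestral line of $J$. For a family of random variables $X$ indexed by $(i,z)$, define
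$$E^*[X]=\sum_{i,z}\nu_zE[X1_{\{I_z=i\}}].$$
This is expectation with respect to a probability measure $P^*$, and $E^*[H]=E[H]$ for every bounded or nonnegative statistic $H$ that does not depend on $(i,z)$. The shares $\gamma_{i,z}$ and $\gamma_{i,z}^+$, and the variable $\Delta$, do not involve the clocks of the sampling slot. Integrating over those clocks gives $E^*[\gamma_{i,z}]=q$ and, by Lemma \ref{damage},
\begin{equation}\label{small}
\sum_{i,z}\nu_zE\big[\Delta1_{\{I_z=i,\ \gamma_{i,z}\leq x\}}\big]\leq xK,\qquad
\sum_{i,z}\nu_zE\big[\Delta1_{\{I_z^+=i,\ \gamma_{i,z}^+\leq x\}}\big]\leq xK
\end{equation}
for every $x>0$.

Set
$$\beta=\frac s{20\ell},\qquad\epsilon=\frac\beta{4K},\qquad\zeta=\frac\epsilon K,\qquad G'=G\cap\{\Delta\leq\zeta\}.$$
The definition of $T$ gives $e^{-sT}\leq U\beta^2$. Let $\phi$ equal $1$ on $[0,\epsilon]$ and $0$ on $[2\epsilon,\infty)$, and be linear in between. Define the statistic
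\begin{equation}\label{Ydef}
Y=\frac1U\sum_z\xi_{I_z,z}\,e^{-s_zc_z}\,\phi(\gamma_{I_z,z}).
\end{equation}
This counts the mutations from generation $1$ that $J$ carries. Each is discounted by the advantage it has conferred within the pedigree, and those that have become common are left out. The following lemma is an approximate Poisson identity for $Y$.

\begin{Lemma}\label{stein}
Suppose $q\leq\beta^3/(128K^3)$. Then $P^*(G')\geq1-\beta/2$, and every statistic $H$ with $|H|\leq1$ satisfies
\begin{equation}\label{steineq}
\big|E[(Y-1)H]-E^*[(H^+-H)1_{G'}]\big|\leq2\beta.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\delta=\beta^2/(32K^3)$. By Markov's inequality, $P^*(\gamma_{i,z}>\delta)\leq q/\delta\leq\beta/4$. By Lemma \ref{pedigree} and (\ref{small}),
$$P^*(G^c,\ \gamma_{i,z}\leq\delta)\leq\delta K,\qquad P^*(\Delta>\zeta,\ \gamma_{i,z}\leq\delta)\leq\delta K/\zeta.$$
The sum of these two bounds is at most $2\delta K/\zeta=\beta/4$. This proves the first claim, and it follows that
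\begin{equation}\label{half1}
\big|E[H]-E^*[H1_{G'}]\big|\leq\beta/2.
\end{equation}

Next, (\ref{mecke}) gives
$$E[YH]=\sum_{i,z}\nu_zE\big[1_{\{I_z^+=i\}}\,e^{-s_zc_z^+}\phi(\gamma_{i,z}^+)H^+\big].$$
Every factor in this expectation is $\F^+$-measurable. By Lemma \ref{pedigree} and the second inequality in (\ref{small}), replacing $e^{-s_zc_z^+}$ by $1_G$ changes the sum by at most $2\epsilon K=\beta/2$. Since $I_z^+=I_z$ on $G$, the new sum is $E^*[1_G\phi(\gamma_{i,z}^+)H^+]$. All descendants of $i$ are damaged, so on $G'$ we have $\gamma_{i,z}^+\leq d_T^+\leq\zeta\leq\epsilon$, and thus $\phi(\gamma_{i,z}^+)=1$. The complement of $G'$ contributes at most $\beta/2$. Therefore $|E[YH]-E^*[H^+1_{G'}]|\leq\beta$, which together with (\ref{half1}) proves (\ref{steineq}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $q\leq\beta^3/(128K^3)$. We will reach a contradiction by applying (\ref{steineq}) to two statistics.

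We first show that $Y$ is close to $1$. Undamaged individuals have the same fitnesses and ancestors in both populations. So for any $j$ and $y$, the fraction of the undamaged fitness in generation $T$ that belongs to individuals with $y$-ancestor $j$ is the same in both. This fraction is within $d_T$ of $\gamma_{j,y}$ and within $d_T^+$ of $\gamma_{j,y}^+$. On $G'$, it follows that $|\gamma_{j,y}^+-\gamma_{j,y}|\leq\zeta$, so each value of $\phi$ in (\ref{Ydef}) changes by at most $\zeta/\epsilon=1/K$. Moreover, on $G'$ none of the $I_y$ or $c_y$ changes, and only one mutation is added. The $I_y$ take at most $m^{T-1}$ values, so $\sum_y\xi_{I_y,y}\leq m^{T-1}M$. Using (\ref{cT}) and (\ref{EM}), we obtain
$$E^*\big[|Y^+-Y|1_{G'}\big]\leq\frac{e^{-sT}}U\bigg(1+\frac{m^{T-1}E[M]}K\bigg)\leq2\beta^2.$$
Let $H=\max\{-1,\min\{1,(Y-1)/\beta\}\}$. Then $(Y-1)H\geq|Y-1|-\beta$ and $|H^+-H|\leq|Y^+-Y|/\beta$. Thus (\ref{steineq}) gives
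\begin{equation}\label{conc}
E|Y-1|\leq\beta+2\beta+2\beta=5\beta.
\end{equation}

We now consider fitness. Let $F$ be the logarithm of $N$ times the share of $J$. Then $F\leq\log N$. Also $P(F<-2)\leq e^{-2}$, because the individuals with shares below $e^{-2}/N$ have total share at most $e^{-2}$. On $G'\cap\{I_z=i\}$, the same individual $J$ is sampled in both populations, and the perturbation multiplies its fitness by $e^{s_z}$. The total fitness of generation $T$ is multiplied by at most $1/(1-d_T^+)$, since the undamaged part is unchanged. As $\zeta\leq s/4$, on this event
$$F^+\geq F+s+\log(1-\zeta)\geq F+s/2.$$
Let $H=\max\{F,-2\}/\ell$, so that $|H|\leq1$. Since $\beta\leq1/40$,
$$E^*[(H^+-H)1_{G'}]\geq\frac s{2\ell}P^*(G'\cap\{F\geq-2\})\geq10\beta\,(1-e^{-2}-\beta/2)>8\beta.$$
On the other hand, (\ref{steineq}) and (\ref{conc}) show that the left-hand side is at most $5\beta+2\beta=7\beta$. This is the required contradiction, so $q>\beta^3/(128K^3)$.

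Finally, because $s\leq1$, we have $e^{-T}\leq e^{-sT}\leq Us/(400\ell^2)$. Hence
$$\frac\beta K=\frac{Us}{20\ell^2}(2m)^{-T}\geq20(2em)^{-T},$$
and $q>(20^3/128)(2em)^{-3T}\geq(6m)^{-3T}$.
\end{proof}

\bigskip
\begin{center}
{\bf\Large References}
\end{center}

\mn O. Angel and Y. Spinka (2019). Pairwise optimal coupling of multiple random variables. arXiv:1903.00632.

\mn J. Berestycki, N. Berestycki, and J. Schweinsberg (2013). The genealogy of branching Brownian motion with absorption. {\it Ann. Probab.} {\bf 41}, 527--618.

\mn V. Buffalo (2021). Quantifying the relationship between genetic diversity and population size suggests natural selection cannot explain Lewontin's Paradox. {\it eLife} {\bf 10}, e67509.

\mn P. Carmona and Y. Hu (2002). On the partition function of a directed polymer in a Gaussian random environment. {\it Probab. Theory Relat. Fields} {\bf 124}, 431--457.

\mn L. H. Y. Chen (1975). Poisson approximation for dependent trials. {\it Ann. Probab.} {\bf 3}, 534--545.

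\mn F. Comets, T. Shiga, and N. Yoshida (2003). Directed polymers in a random environment: path localization and strong disorder. {\it Bernoulli} {\bf 9}, 705--723.

\mn G. Coop (2016). Does linked selection explain the narrow range of genetic diversity across species? bioRxiv 042598.

\mn C. Coron and Y. Le Jan (2024). Genetic contribution of an advantaged mutant in the biparental Moran model -- finite selection. arXiv:2405.08404.

\mn C. Cuthbertson, A. Etheridge, and F. Yu (2012). Fixation probability for competing selective sweeps. {\it Electron. J. Probab.} {\bf 17}, no. 31.

\mn R. Durrett and J. Schweinsberg (2005). A coalescent model for the effect of advantageous mutations on the genealogy of a population. {\it Stochastic Process. Appl.} {\bf 115}, 1628--1657. arXiv:math/0411071.

\mn J. H. Gillespie (2000). Genetic drift in an infinite population: the pseudohitchhiking model. {\it Genetics} {\bf 155}, 909--919.

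\mn F. Hermann, A. Gonz\'alez Casanova, R. Soares dos Santos, A. T\'obi\'as, and A. Wakolbinger (2024). From clonal interference to Poissonian interacting trajectories. arXiv:2407.00793.

\mn M. Kelly (2013). Upper bound on the rate of adaptation in an asexual population. {\it Ann. Appl. Probab.} {\bf 23}, 1377--1408.

\mn J. F. C. Kingman (1982). The coalescent. {\it Stochastic Process. Appl.} {\bf 13}, 235--248.

\mn R. C. Lewontin (1974). {\it The Genetic Basis of Evolutionary Change}. New York, Columbia University Press.

\mn J. Maynard Smith and J. Haigh (1974). The hitch-hiking effect of a favourable gene. {\it Genet. Res.} {\bf 23}, 23--35.

\mn R. Moulton and Y. Jiang (2018). Maximally consistent sampling and the Jaccard index of probability distributions. arXiv:1809.04052.

\mn R. A. Neher, T. A. Kessinger, and B. I. Shraiman (2013). Coalescence and genetic diversity in sexual populations under selection. {\it Proc. Natl. Acad. Sci. USA} {\bf 110}, 15836--15841.

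\mn R. A. Neher and B. I. Shraiman (2011). Genetic draft and quasi-neutrality in large facultatively sexual populations. {\it Genetics} {\bf 188}, 975--996.

\mn A. Robertson (1961). Inbreeding in artificial selection programmes. {\it Genet. Res.} {\bf 2}, 189--194.

\mn E. Santiago and A. Caballero (1998). Effective size and polymorphism of linked neutral loci in populations under directional selection. {\it Genetics} {\bf 149}, 2105--2117.

\mn J. Schweinsberg (2017). Rigorous results for a population model with selection II: genealogy of the population. {\it Electron. J. Probab.} {\bf 22}, no. 38.

\mn D. B. Weissman and N. H. Barton (2012). Limits to the rate of adaptive substitution in sexual populations. {\it PLoS Genet.} {\bf 8}, e1002740.

\mn D. B. Weissman and O. Hallatschek (2014). The rate of adaptation in large sexual populations with linear chromosomes. {\it Genetics} {\bf 196}, 1167--1183.

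\mn C. Wiuf and J. Hein (2000). The coalescent with gene conversion. {\it Genetics} {\bf 155}, 451--462.

\mn F. Yu, A. Etheridge, and C. Cuthbertson (2010). Asymptotic behavior of the rate of adaptation. {\it Ann. Appl. Probab.} {\bf 20}, 978--1004.

\end{document}
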